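\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\tg}{\widetilde{\mathfrak{g}}}
\newcommand{\Lg}{{}^L\mathfrak{g}}
\newcommand{\Lhg}{{}^L\widehat{\mathfrak{g}}}
\newcommand{\hI}{\widehat{I}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title[Langlands duality and unfolded graphs]{Langlands duality for quantum affine algebras and unfolded graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Langlands contraction of the character of a finite dimensional module over a non-simply-laced untwisted quantum affine algebra. We prove that it is always restricted from a character of the simply-laced Lie algebra attached to the unfolded Dynkin graph. In type $B$, this proves the conjectures of Frenkel and Hernandez on Langlands dual representations and on Langlands branching for all simple modules.
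\end{abstract}

\section{Introduction}

Recall that the Langlands dual $\Lg$ of a simple Lie algebra $\g$ is obtained by transposing the Cartan matrix. The weight lattice of $\Lg$ is identified with a sublattice $P'$ of the weight lattice of $\g$. Discarding the weights outside $P'$ defines the \emph{Langlands contraction} $\Pi$ on characters. It sends characters of $\g$ to characters of $\Lg$; see \cite{FH1, McG}.

Frenkel and Hernandez proposed an affine version of this duality. Let $U_q(\hg)$ be the untwisted quantum affine algebra of a non-simply-laced $\g$. Its Langlands dual $U_t(\Lhg)$ is a twisted quantum affine algebra. Here $q$ and $t$ are generic, and all modules are finite dimensional. The following two statements are conjectured in \cite[Section 2]{FH2}, for every simple $U_q(\hg)$-module $V$ whose highest weight $\lambda$ lies in $P'$.
\begin{enumerate}
\item[(L1)] \emph{Langlands dual representation.} There is a simple $U_t(\Lhg)$-module ${}^LV$ of highest weight $\Pi(\lambda)$ such that $\Pi\chi(V)-\chi({}^LV)$ has non-negative coefficients.
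\item[(L2)] \emph{Langlands branching.} The element $\Pi\chi(V)$ is a sum of characters of simple $U_t(\Lhg)$-modules.
\end{enumerate}
Statement (L1) is proved in \cite{FH2} for Kirillov--Reshetikhin modules and their simple tensor products, by means of interpolating $(q,t)$-characters. The closest result to ours is due to Guo, Li and Wang \cite{GLW}, who treat snake modules of type $B$ and give an explicit branching rule for them. Both works depend on special features of the $q$-characters involved. To our knowledge, neither statement was known for all simple modules in any type.

We prove (L1) and (L2) for all simple modules in type $B_n$, $n\geq 2$; see Theorem~\ref{thm:B}. This is deduced from a result that holds in all types. Let $\Gamma$ be the graph with automorphism that corresponds to the Cartan matrix of $\g$ in the sense of \cite[Section 14.1]{Lus}, and let $\tg$ be its simply-laced Lie algebra. We show that $\Pi\chi(V)$ is the restriction to $\Lg$ of a character of $\tg$, for every $U_q(\hg)$-module $V$; see Theorem~\ref{thm:main}. No information on the $q$-character of $V$ is needed. In types $C_n$ $(n\geq 3)$, $F_4$ and $G_2$ we fall short of the conjectures: there we obtain them only with $U_t(\Lhg)$ replaced by its classical limit; see Remark~\ref{rem:short}.

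The approach has a parallel in the work of Chen and Wang \cite{CW} on finite EI categories of Cartan type. They attach to a symmetrizable Cartan matrix an algebra built from cyclic groups. When the polynomials $x^a-1$ split into distinct linear factors, the Chinese remainder theorem turns it into a path algebra of the unfolded graph $\Gamma$. In our setting of quantum affine algebras, such a splitting is used twice. First, after specializing $q$ to a root of unity, it evaluates the Gaussian binomial coefficients, and so a twisted loop algebra acts on the weight spaces indexed by $P'$. This action is McGerty's contraction \cite{McG}. Second, it identifies a finite dimensional quotient of the twisted loop algebra with a product of truncated current algebras of type $\Gamma$. This is a form of the known description of modules over twisted loop algebras \cite{CFS, Lau}. We give short proofs of both facts. What is new is that together they apply to every finite dimensional $U_q(\hg)$-module, and yield the theorems above.

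The paper is organized as follows. Section 2 fixes the notation for dual Cartan matrices and unfolded graphs. In Section 3, we collect what we need on quantum affine algebras and integral forms. The contraction is constructed in Section 4, where Theorem~\ref{thm:main} is proved. Its proof relies on the decomposition of the twisted loop algebra in Section 5. In Subsection 6.1, we deduce (L1) and (L2) in type $B$. Subsection 6.2 contains examples.

\section{Dual Cartan matrices and unfolded graphs}

In this section, we recall the Langlands contraction and the realization of the dual affine Lie algebra by a graph with automorphism.

Let $\g$ be a complex simple Lie algebra of type $B_n$, $C_n$, $F_4$ or $G_2$, with simple roots $\alpha_i$ $(i\in I)$, highest root $\theta$ and weight lattice $P$. Set $\hI=I\sqcup\{0\}$, $\alpha_0=-\theta$ and $\alpha_0^\vee=-\theta^\vee$. For $\lambda\in P$ and $i,j\in \hI$, write
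\[\lambda_i=\langle \lambda,\alpha_i^\vee\rangle \quad\mbox{and}\quad c_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle.\]
Then $C=(c_{ij})_{i,j\in I}$ is the Cartan matrix of $\g$, and $\widehat{C}=(c_{ij})_{i,j\in\hI}$ is that of $\hg$. We normalize the invariant form so that $d_i=(\alpha_i,\alpha_i)/2$ equals $1$ for short roots. It equals $r\in\{2,3\}$ for long roots; in particular $d_0=r$. Set $\ell_i=r/d_i$. Since $d_ic_{ij}=d_jc_{ji}$, we have
\begin{align}\label{equ:sym}
\ell_jc_{ij}=\ell_ic_{ji}.
\end{align}
Let $a_i$ be the positive integers with $a_0=1$ and $\sum_{i\in\hI}a_i\alpha_i=0$. Since $\lambda_i/\ell_i=(\lambda,\alpha_i)/r$, we have
\begin{align}\label{equ:level}
\sum_{i\in\hI}a_i\,\lambda_i/\ell_i=0 \quad\mbox{for all } \lambda\in P.
\end{align}

Denote by $\Lg$ and $\Lhg$ the Lie algebras of the transposed matrices $C^T$ and $\widehat{C}^T$. Let ${}^LP$ be the weight lattice of $\Lg$, with fundamental weights $\check\omega_i$. Set
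\[P'=\{\lambda\in P\mid \ell_i \mbox{ divides } \lambda_i \mbox{ for all } i\in I\}.\]
There is an isomorphism
\[\Pi\colon P'\longrightarrow {}^LP,\qquad \lambda\mapsto\sum_{i\in I}(\lambda_i/\ell_i)\,\check\omega_i.\]
We extend it to a linear map $\Pi\colon\mathbb{Z}[P]\rightarrow\mathbb{Z}[{}^LP]$ which kills $e^\lambda$ for $\lambda\notin P'$. By (\ref{equ:sym}), each $\beta_j=\ell_j\alpha_j$ lies in $P'$ and satisfies
\begin{align}\label{equ:beta}
(\beta_j)_i/\ell_i=c_{ji} \quad\mbox{for } i,j\in\hI.
\end{align}
So the elements $\Pi(\beta_j)$ with $j\in I$ are the simple roots of $\Lg$.

We now recall the \emph{unfolded graph} $\Gamma$ of $C$ and $D={\rm diag}(d_i)_{i\in I}$; see \cite[Section 14.1]{Lus} and \cite[Subsection 6.2]{CW}. Its vertices are the pairs $(i,l)$ with $i\in I$ and $l\in\mathbb{Z}/d_i\mathbb{Z}$. There is one edge between $(i,l)$ and $(j,l')$ if $c_{ij}<0$ and $l\equiv l'$ modulo ${\rm gcd}(d_i,d_j)$, and none otherwise. The map $(i,l)\mapsto(i,l+1)$ is an automorphism $\sigma$ of order $r$. The graphs are listed in Table 1.

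\begin{table}[ht]
\renewcommand\arraystretch{1.4}
\caption{Duals and unfolded graphs}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\g$ & $D$ & $\Lg$ & $\Lhg$ & $\Gamma$\\
\hline
$B_n$ $(n\geq 2)$ & ${\rm diag}(2,\cdots,2,1)$ & $C_n$ & $A_{2n-1}^{(2)}$ & $A_{2n-1}$\\
\hline
$C_n$ $(n\geq 3)$ & ${\rm diag}(1,\cdots,1,2)$ & $B_n$ & $D_{n+1}^{(2)}$ & $D_{n+1}$\\
\hline
$F_4$ & ${\rm diag}(2,2,1,1)$ & $F_4$ & $E_6^{(2)}$ & $E_6$\\
\hline
$G_2$ & ${\rm diag}(3,1)$ & $G_2$ & $D_4^{(3)}$ & $D_4$\\
\hline
\end{tabular}
\end{table}

Let $\tg$ be the simple Lie algebra of $\Gamma$, on which $\sigma$ acts as a diagram automorphism. Fix a primitive $r$-th root of unity $\omega$. For $m\in\mathbb{Z}$, denote by $\tg_m$ the $\omega^m$-eigenspace of $\sigma$. The \emph{twisted loop algebra} is
\[\mathcal{L}=\bigoplus_{m\in\mathbb{Z}}\tg_m\otimes z^m\subseteq \tg\otimes\mathbb{C}[z^{\pm1}].\]

The following result is standard; see \cite[Proposition 8.3, Theorems 8.3 and 9.11]{Kac}.

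\begin{prop}\label{prop:Kac}
The Lie algebra $\mathcal{L}$ is presented by generators $e_i,f_i,h_i$ $(i\in\hI)$ and the following relations:
\begin{enumerate}
\item[(R1)] $[h_i,h_j]=0$, $[h_i,e_j]=c_{ji}e_j$, $[h_i,f_j]=-c_{ji}f_j$ and $\sum_{i\in\hI}a_ih_i=0$;
\item[(R2)] $[e_i,f_j]=\delta_{ij}h_i$;
\item[(R3)] $({\rm ad}\,e_i)^{1-c_{ji}}e_j=0=({\rm ad}\,f_i)^{1-c_{ji}}f_j$ for $i\neq j$.
\end{enumerate}
For $i\in I$, the generators $e_i,f_i,h_i$ are the sums of the Chevalley generators of $\tg$ over the vertices $(i,l)$, and they generate $\tg_0\simeq\Lg$. Each $\tg_m$ is a nontrivial simple $\tg_0$-module. \hfill $\square$
\end{prop}

We identify $\Lg$ with $\tg_0$, and write $\res$ for the restriction of weights and characters from $\tg$ to $\Lg$. It sends the fundamental weight at $(i,l)$ to $\check\omega_i$, and the simple root at $(i,l)$ to $\Pi(\beta_i)$.

\section{Modules over quantum affine algebras}

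In this section, we observe that every character of $U_q(\hg)$ is afforded by a module with an integral form.

Let $q$ be an indeterminate and $\mathbb{K}$ the algebraic closure of $\mathbb{C}(q)$. Denote by $U_q(\hg)$ the quantum affine algebra over $\mathbb{K}$, without the degree operator. It has generators $E_i,F_i,K_i^{\pm1}$ for $i\in\hI$. Set $q_i=q^{d_i}$, and write $E_i^{(a)}$, $F_i^{(a)}$ for the divided powers with respect to $q_i$.

By a \emph{module} we mean a finite dimensional module of type one. It has a weight decomposition $V=\bigoplus_{\lambda\in P}V_\lambda$, where $K_i$ acts on $V_\lambda$ by $q_i^{\lambda_i}$, and $E_i$, $F_i$ have weights $\alpha_i$, $-\alpha_i$. Its character is $\chi(V)=\sum_\lambda(\dim V_\lambda)e^\lambda$. The same conventions apply to $U_t(\Lhg)$, with weights in ${}^LP$. We will use the identities
\begin{align}
E_i^{(a)}F_j^{(b)}&=F_j^{(b)}E_i^{(a)}\quad\mbox{for } i\neq j,\label{equ:ij}\\
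E_i^{(a)}F_i^{(a)}v&=\sum_{s=0}^a\qbin{\lambda_i}{s}_{q_i}F_i^{(a-s)}E_i^{(a-s)}v\quad\mbox{for } v\in V_\lambda;\label{equ:ii}
\end{align}
see \cite[Corollary 3.1.9]{Lus}.

For $a\in\mathbb{K}^\times$, the \emph{twist} $V(a)$ of a module $V$ is obtained by multiplying the action of $E_0$ by $a$ and that of $F_0$ by $a^{-1}$. It has the same character as $V$. Simple modules are classified by their Drinfeld polynomials, and twisting rescales all the roots of these polynomials by a common factor. The \emph{fundamental modules} are those whose Drinfeld polynomials have one root in total. We need the following known facts.
\begin{enumerate}
\item[(M1)] A simple module is a subquotient of a tensor product of fundamental modules, one for each root of its Drinfeld polynomials \cite[Section 12.2]{CP}.
\item[(M2)] Suppose that these roots are divided into classes so that no ratio of two roots from different classes lies in $q^{\mathbb{Z}}$. Then the module is the tensor product of the simple modules attached to the classes \cite{FM, Cha}.
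\item[(M3)] For each $i\in I$, there is a fundamental module $W_i$ at the vertex $i$ with a basis of weight vectors whose $\mathbb{Q}[q^{\pm1}]$-span is stable under all divided powers \cite[Section 5]{Kas}. The root of its Drinfeld polynomial lies in $\pm q^\mathbb{Z}$ \cite[Section 3]{Nak}.
\end{enumerate}

Fix a primitive $2r$-th root of unity $\zeta\in\mathbb{C}$. Embed $\mathbb{K}$ in the field of Puiseux series in $q-\zeta$, and let $\mathcal{O}\subseteq\mathbb{K}$ be the resulting valuation ring. Its residue field is $\mathbb{C}$, and the residue of $q$ is $\zeta$.

\begin{defn}
A \emph{lattice} in a module $V$ is the $\mathcal{O}$-span of a basis of weight vectors, provided that this span is stable under all $E_i^{(a)}$ and $F_i^{(a)}$ with $i\in\hI$ and $a\geq 0$.
\end{defn}

\begin{lem}\label{lem:lattice}
For each module $V$, there is a module which has the same character as $V$ and contains a lattice.
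\end{lem}

\begin{proof}
The class of modules containing a lattice is closed under direct sums and under twists by elements of $\mathcal{O}^\times$. It is closed under tensor products, by the formula for the coproduct of a divided power \cite[3.1.5]{Lus}.

It is also closed under subquotients. Indeed, let $\mathcal{V}$ be a lattice in $V$ and $U\subseteq V$ a submodule. The image of $\mathcal{V}_\lambda$ in $V/U$ is finitely generated and torsion-free over a valuation ring, and hence free. So $U\cap\mathcal{V}_\lambda$ is a direct summand of $\mathcal{V}_\lambda$, and is free as well. This gives lattices in $V/U$ and in $U$.

By (M1) and (M3), a simple module therefore contains a lattice if all the roots of its Drinfeld polynomials lie in $\mathcal{O}^\times$. For an arbitrary simple module, divide the roots according to their cosets in $\mathbb{K}^\times/\mathcal{O}^\times$. Since $q\in\mathcal{O}^\times$, we may apply (M2). So the module is a tensor product of twists of simple modules containing lattices. Removing the twists does not change the character. This proves the lemma for simple modules. In general, we take the direct sum over the composition factors.
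\end{proof}

\section{The contraction of a module}

In this section, we let the twisted loop algebra act on part of the reduction of a lattice. We then prove the main result, assuming Proposition~\ref{prop:split} below.

\subsection{The action of the twisted loop algebra}

The following evaluation is well known. It is the first place where we use the splitting of $x^\ell-1$.

\begin{lem}\label{lem:binom}
Let $\xi$ be a primitive $2\ell$-th root of unity, and let $m\in\ell\mathbb{Z}$. Then we have
\[\qbin{m}{s}_\xi=0 \quad\mbox{for } 0<s<\ell, \qquad\mbox{and}\qquad \qbin{m}{\ell}_\xi=(-1)^{\ell+m}\,\frac{m}{\ell}.\]
\end{lem}

\begin{proof}
Set $G_m(x)=\sum_{s\geq0}\qbin{m}{s}_\xi x^s$. For $m\geq0$, the $q$-binomial theorem gives
\[G_m(x)=\prod_{j=0}^{m-1}(1+\xi^{m-1-2j}x)\quad\mbox{and}\quad G_{-m}(x)=G_m(x)^{-1}.\]
Each $\ell$-th root of unity occurs exactly $m/\ell$ times among the elements $\xi^{-2j}$. Since $\xi^\ell=-1$, we obtain
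\[G_m(x)=\big(1-(-\xi^{m-1}x)^\ell\big)^{m/\ell}=\big(1+(-1)^{\ell+m}x^\ell\big)^{m/\ell}.\]
Taking inverses shows that the last expression is also valid for negative $m$. Now compare the coefficients.
\end{proof}

Let $V$ be a module with a lattice $\mathcal{V}$. Its \emph{contraction} is the complex vector space
\[V'=\bigoplus_{\lambda\in P'}V'_\lambda,\qquad V'_\lambda=\mathcal{V}_\lambda\otimes_\mathcal{O}\mathbb{C}.\]
We have $\dim_\mathbb{C}V'_\lambda=\dim_\mathbb{K}V_\lambda$. The elements $E_i^{(\ell_i)}$ and $F_i^{(\ell_i)}$ have weights $\pm\beta_i\in P'$. So they induce operators on $V'$, which we denote by $X_i$ and $Y_i$.

The next result is essentially due to McGerty \cite{McG}. We include a direct proof, with the signs made explicit.

\begin{prop}\label{prop:contr}
Keep the notation as above. Then $V'$ is an $\mathcal{L}$-module, where $h_i$ acts on $V'_\lambda$ by $\lambda_i/\ell_i$ for each $i\in\hI$. In particular, its character as an $\Lg$-module is $\Pi\chi(V)$.
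\end{prop}

\begin{proof}
Define $h_i$ as in the statement. Let $\varepsilon_i$ be the operator acting on $V'_\lambda$ by $(-1)^{\lambda_i}$. The residue of $q_i$ is a primitive $2\ell_i$-th root of unity. So (\ref{equ:ij}), (\ref{equ:ii}) and Lemma~\ref{lem:binom} give
\begin{align}\label{equ:XY}
[X_i,Y_j]=\delta_{ij}(-1)^{\ell_i}\varepsilon_ih_i.
\end{align}

We first remove the signs. Set $\eta_{ij}=(-1)^{\ell_jc_{ij}}$. Then we have
\[\varepsilon_iX_j=\eta_{ij}X_j\varepsilon_i\quad\mbox{and}\quad\varepsilon_iY_j=\eta_{ij}Y_j\varepsilon_i.\]
By (\ref{equ:sym}), we have $\eta_{ij}=\eta_{ji}$. The Dynkin diagram of $\widehat{C}$ is a tree, so there is a partition $\hI=I_+\sqcup I_-$ with no edge inside either part. Then $\eta_{ij}=1$ whenever $i$ and $j$ lie in the same part, including the case $i=j$. Set
\[(e_i,f_i)=\begin{cases}\big((-1)^{\ell_i}X_i\varepsilon_i,\;Y_i\big), & \mbox{if } i\in I_+;\\[2pt] \big((-1)^{\ell_i}X_i,\;Y_i\varepsilon_i\big), & \mbox{if } i\in I_-.\end{cases}\]

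The relations (R1) follow from (\ref{equ:beta}) and (\ref{equ:level}).

Since $\varepsilon_i$ commutes with $X_i$ and $Y_i$, we infer from (\ref{equ:XY}) that $[e_i,f_i]=h_i$. Let $i\neq j$. If $i\in I_+$ and $j\in I_-$, then
\[X_i\varepsilon_i\,Y_j\varepsilon_j=\eta_{ij}X_iY_j\varepsilon_i\varepsilon_j=\eta_{ji}Y_jX_i\varepsilon_j\varepsilon_i=Y_j\varepsilon_j\,X_i\varepsilon_i.\]
If $i\in I_-$ and $j\in I_+$, no operator $\varepsilon$ occurs in $e_i$ or $f_j$. If $i$ and $j$ lie in the same part, the only such operator which occurs commutes with $X_i$ and $Y_j$. So $[e_i,f_j]=0$ in all cases, and (R2) holds.

It follows that each triple $(e_i,h_i,f_i)$ makes ${\rm End}_\mathbb{C}(V')$ a finite dimensional $\mathfrak{sl}_2$-module. For $j\neq i$, the element $e_j$ is killed by ${\rm ad}\,f_i$ and has weight $c_{ji}\leq0$. Hence it is killed by $({\rm ad}\,e_i)^{1-c_{ji}}$. The argument for $f_j$ is symmetric. This proves (R3), and we are done by Proposition~\ref{prop:Kac}.
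\end{proof}

\subsection{The main result}

For a dominant weight $\nu$ of $\tg$, denote by $M(\nu)$ the simple $\tg$-module of highest weight $\nu$.

\begin{thm}\label{thm:main}
Let $\g$ be of type $B_n$, $C_n$, $F_4$ or $G_2$, and let $\tg$ be the Lie algebra of its unfolded graph. Let $V$ be a finite dimensional $U_q(\hg)$-module of type one. Then the following statements hold.
\begin{enumerate}
\item There are dominant weights $\nu_1,\cdots,\nu_m$ of $\tg$ such that
\[\Pi\chi(V)=\sum_{s=1}^m\res\chi(M(\nu_s)).\]
\item If $V$ is simple of highest weight $\lambda\in P'$, then $\res\nu_s=\Pi(\lambda)$ for some $s$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), we may assume by Lemma~\ref{lem:lattice} that $V$ contains a lattice. By Proposition~\ref{prop:contr}, its contraction $V'$ is a finite dimensional $\mathcal{L}$-module whose $\Lg$-character is $\Pi\chi(V)$. By Proposition~\ref{prop:split} below, the action of $\Lg$ on $V'$ extends to an action of $\tg$. We then decompose $V'$ into simple $\tg$-modules.

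For (2), choose $s$ such that some weight of $M(\nu_s)$ restricts to $\Pi(\lambda)$. Then $\res\nu_s-\Pi(\lambda)$ is a non-negative integral combination of the $\Pi(\beta_j)$ with $j\in I$. By (1), we have $\res\nu_s=\Pi(\mu)$ for a weight $\mu\in P'$ of $V$. Hence $\mu-\lambda$ is a non-negative combination of the simple roots of $\g$. Since $\lambda$ is the highest weight of $V$, we infer that $\mu=\lambda$.
\end{proof}

\section{A decomposition of the twisted loop algebra}

In this section, we supply the extension of the action used in the proof of Theorem~\ref{thm:main}. The decomposition in Lemma~\ref{lem:CRT} plays the role of the bimodule decomposition in \cite[Section 5]{CW}. We claim no novelty for the two lemmas; compare \cite{CFS, Lau}.

Set $u=z^r$. Then $\mathcal{L}$ is a Lie algebra over $R=\mathbb{C}[u^{\pm1}]$.

\begin{lem}\label{lem:ann}
Let $M$ be a finite dimensional $\mathcal{L}$-module. Then $\varphi\mathcal{L}$ acts as zero on $M$ for some nonzero $\varphi\in R$.
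\end{lem}

\begin{proof}
Let $\mathfrak{a}\subseteq\mathcal{L}$ be the kernel of the action, and fix a nonzero $x\in\tg_0$. The space $Rx$ is infinite dimensional, while $\mathfrak{a}$ has finite codimension. So $\varphi x\in\mathfrak{a}$ for some nonzero $\varphi\in R$. Since the bracket is $R$-bilinear, the subspace
\[\mathfrak{b}=\{y\in\mathcal{L}\mid \varphi y\in\mathfrak{a}\}\]
is an ideal of $\mathcal{L}$. It contains $x$, and hence the simple Lie algebra $\tg_0$. Each $\tg_m$ is a nontrivial simple $\tg_0$-module, so $[\tg_0,\mathcal{L}]=\mathcal{L}$. Therefore $\mathfrak{b}=\mathcal{L}$.
\end{proof}

\begin{lem}\label{lem:CRT}
Let $b_1,\cdots,b_k\in\mathbb{C}^\times$ have pairwise distinct $r$-th powers. For $N\geq1$, set $\varphi=\prod_{s=1}^k(u-b_s^r)^N$. Then the natural projections induce an isomorphism of Lie algebras
\[\mathcal{L}/\varphi\mathcal{L}\stackrel{\sim}{\longrightarrow}\prod_{s=1}^k\tg\otimes\mathbb{C}[z]/(z-b_s)^N.\]
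It sends each $y\in\tg_0$ to $(y\otimes1,\cdots,y\otimes1)$.
\end{lem}

\begin{proof}
Let a cyclic group $G$ of order $r$ act on $\tg\otimes\mathbb{C}[z^{\pm1}]$, with a generator acting by $\sigma$ on $\tg$ and by $z\mapsto\omega^{-1}z$. Its fixed subalgebra is $\mathcal{L}$. The element $\varphi$ is fixed by $G$, and taking $G$-invariants is exact. Hence we have
\[\mathcal{L}/\varphi\mathcal{L}=\big(\tg\otimes\mathbb{C}[z^{\pm1}]/(\varphi)\big)^G.\]
Since $u-b_s^r=\prod_{l=0}^{r-1}(z-\omega^lb_s)$, the Chinese remainder theorem gives
\[\tg\otimes\mathbb{C}[z^{\pm1}]/(\varphi)\simeq\prod_{s=1}^k\;\prod_{l=0}^{r-1}\tg\otimes\mathbb{C}[z]/(z-\omega^lb_s)^N.\]
For each $s$, the group $G$ permutes the $r$ factors simply transitively. So an invariant element is determined by its components with $l=0$, and these components are arbitrary. The last statement is clear.
\end{proof}

\begin{prop}\label{prop:split}
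Let $M$ be a finite dimensional $\mathcal{L}$-module. Then the action of $\Lg=\tg_0$ on $M$ extends to an action of $\tg$.
\end{prop}

\begin{proof}
Take $\varphi$ as in Lemma~\ref{lem:ann}. After replacing it by a multiple in $R$, we may assume that it has the form in Lemma~\ref{lem:CRT} with $k\geq 1$. Then $M$ is a module over $\prod_{s}\tg\otimes\mathbb{C}[z]/(z-b_s)^N$. We restrict it along the Lie algebra homomorphism
\[\tg\longrightarrow\prod_{s=1}^k\tg\otimes\mathbb{C}[z]/(z-b_s)^N,\qquad y\mapsto(y\otimes1,\cdots,y\otimes1).\]
By the last statement of Lemma~\ref{lem:CRT}, the resulting action of $\tg$ agrees with the given one on $\tg_0$.
\end{proof}

\section{Langlands duality in type $B$ and examples}

In this section, we deduce (L1) and (L2) in type $B$, and explain what is missing in the other types.

\subsection{The conjectures in type $B$}

Assume that $\g$ is of type $B_n$ with $n\geq2$. Then $\tg=\mathfrak{sl}_{2n}$, $\Lg=\mathfrak{sp}_{2n}$, and $\Lhg$ is of type $A_{2n-1}^{(2)}$.

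For $\kappa=1,2$, let $\mathcal{C}^{(\kappa)}$ be the skeleton subcategory of modules over the quantum affine algebra of type $A_{2n-1}^{(\kappa)}$, as in \cite{KKKO}. Its Grothendieck ring is generated by the classes of the fundamental modules that it contains. Every simple module of type $A_{2n-1}^{(1)}$ is a tensor product of twists of simple objects of $\mathcal{C}^{(1)}$. We use the following published results.
\begin{enumerate}
\item[(A1)] Each $M(\nu)$ has the same character as a simple module of type $A_{2n-1}^{(1)}$, namely an evaluation module \cite{Jim}.
\item[(A2)] There is a ring isomorphism $\Phi\colon K_0(\mathcal{C}^{(1)})\rightarrow K_0(\mathcal{C}^{(2)})$ sending classes of simple modules to classes of simple modules. It sends a fundamental module at the vertex $i$ to a fundamental module at the vertex $\min(i,2n-i)$ \cite{KKKO}.
\item[(A3)] For $1\leq i\leq n$, a fundamental module of type $A_{2n-1}^{(2)}$ at the vertex $i$ has the character $\res\chi(\Lambda^i\mathbb{C}^{2n})$ \cite{Her}.
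\end{enumerate}

\begin{lem}\label{lem:lift}
For each dominant weight $\nu$ of $\mathfrak{sl}_{2n}$, there is a simple $U_t(\Lhg)$-module $S(\nu)$ of highest weight $\res\nu$ such that $\chi(S(\nu))=\res\chi(M(\nu))$.
\end{lem}

\begin{proof}
The modules $\Lambda^i\mathbb{C}^{2n}$ and $\Lambda^{2n-i}\mathbb{C}^{2n}$ are isomorphic over $\mathfrak{sp}_{2n}$. By (A2) and (A3), the ring homomorphisms $\chi\circ\Phi$ and $\res\circ\chi$ agree on fundamental modules. So they agree on $K_0(\mathcal{C}^{(1)})$.

Take the evaluation module in (A1). It is not a tensor product of two nontrivial modules, because its character is that of a simple $\mathfrak{sl}_{2n}$-module. Hence a twist of it lies in $\mathcal{C}^{(1)}$. Let $S(\nu)$ be the simple module whose class is the image of this twist under $\Phi$. It has the required character, whose highest weight is $\res\nu$.
\end{proof}

\begin{thm}\label{thm:B}
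Let $\g$ be of type $B_n$ with $n\geq2$, and let $V$ be a finite dimensional $U_q(\hg)$-module of type one. Then there are dominant weights $\nu_1,\cdots,\nu_m$ of $\mathfrak{sl}_{2n}$ such that
\[\Pi\chi(V)=\sum_{s=1}^m\chi(S(\nu_s)).\]
If $V$ is simple of highest weight $\lambda\in P'$, then one of the simple modules $S(\nu_s)$ has highest weight $\Pi(\lambda)$. In particular, {\rm (L1)} and {\rm (L2)} hold for all simple modules in type $B_n$.
\end{thm}

\begin{proof}
Combine Theorem~\ref{thm:main} with Lemma~\ref{lem:lift}. For (L1), take ${}^LV$ to be the module $S(\nu_s)$ of highest weight $\Pi(\lambda)$. Then $\Pi\chi(V)-\chi({}^LV)$ is the sum of the remaining characters.
\end{proof}

We observe that Theorem~\ref{thm:B} is stronger than (L2) in two respects. It imposes no condition on the highest weight of $V$, and only the modules $S(\nu)$ are needed for the branching.

\subsection{Examples and the other types}

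The following example shows that the affine structure is essential in Theorem~\ref{thm:main}: the statement fails for characters of $\g$.

\begin{exm}
Let $\g$ be of type $B_3$. In the standard coordinates, $P'=\mathbb{Z}^3$ and $\Pi$ is the identity on $P'$. Denote by $V(\lambda)$ the simple $\g$-module of highest weight $\lambda$, and by $[\mu]$ the simple character of $\mathfrak{sp}_6$ attached to a partition $\mu$. We have
\begin{align*}
\Pi\chi(V(2\omega_2))&=[2,2]+[2,1]+[1,1], & 168&=90+64+14,\\
\Pi\chi(V(\omega_2))&=[1,1]+[1]+[\emptyset], & 21&=14+6+1.
\end{align*}
The first character is not restricted from $\mathfrak{sl}_6$. Indeed, its part of odd degree is $[2,1]$, of dimension $64$. But a simple $\mathfrak{sl}_6$-module whose highest weight restricts to $(2,1,0)$ has dimension $70$ or $84$.

On the other hand, there is a Kirillov--Reshetikhin module $W$ with the character of $V(2\omega_2)\oplus V(\omega_2)\oplus V(0)$. Writing $\mathbb{S}_\mu$ for the Schur functors, we have
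\[\Pi\chi(W)=\res\chi\big(\mathbb{S}_{(2,2)}\mathbb{C}^6\oplus\mathbb{S}_{(2,1)}\mathbb{C}^6\oplus\Lambda^2\mathbb{C}^6\big),\qquad 190=105+70+15,\]
as predicted by Theorem~\ref{thm:main}.
\end{exm}

\begin{exm}
Consider the fundamental module with the character of $\g\oplus\mathbb{C}$ in types $G_2$ and $F_4$. The weights lying in $P'$ are the long roots and zero. In type $G_2$ the contraction has dimension $6+3$, and it is restricted from the sum of an $8$-dimensional and a trivial module of type $D_4$. In type $F_4$ it has dimension $24+5$, and it is restricted from the sum of a $27$-dimensional and two trivial modules of type $E_6$.
\end{exm}

\begin{rem}\label{rem:short}
In types $C_n$ $(n\geq3)$, $F_4$ and $G_2$, each $M(\nu)$ is a simple $\mathcal{L}$-module by evaluation at $z=1$. So Theorem~\ref{thm:main} gives (L1) and (L2) with $U_t(\Lhg)$ replaced by its classical limit $\mathcal{L}$. It does not give them for generic $t$, because Lemma~\ref{lem:lift} has no analogue outside type $A$. For instance, the adjoint module of a Lie algebra of type $D$ or $E$ deforms to a module over the quantum affine algebra only after a trivial summand is added \cite[Chapter 12]{CP}. It would be interesting to know whether the nilpotent part of the action in Lemma~\ref{lem:CRT} forces such additional summands to occur in $V'$.
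\end{rem}

\begin{thebibliography}{KKKO}

\bibitem[Cha]{Cha} V. Chari, \emph{Braid group actions and tensor products}, Int. Math. Res. Not. (2002), no. 7, 357--382.

\bibitem[CFS]{CFS} V. Chari, G. Fourier and P. Senesi, \emph{Weyl modules for the twisted loop algebras}, J. Algebra {\bf 319} (2008), 5016--5038.

\bibitem[CP]{CP} V. Chari and A. Pressley, \emph{A Guide to Quantum Groups}, Cambridge Univ. Press, 1994.

\bibitem[CW]{CW} X.-W. Chen and R. Wang, \emph{The finite EI categories of Cartan type}, arXiv preprint, 2018.

\bibitem[FH1]{FH1} E. Frenkel and D. Hernandez, \emph{Langlands duality for representations of quantum groups}, Math. Ann. {\bf 349} (2011), 705--746.

\bibitem[FH2]{FH2} E. Frenkel and D. Hernandez, \emph{Langlands duality for finite-dimensional representations of quantum affine algebras}, Lett. Math. Phys. {\bf 96} (2011), 217--261.

\bibitem[FM]{FM} E. Frenkel and E. Mukhin, \emph{Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras}, Comm. Math. Phys. {\bf 216} (2001), 23--57.

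\bibitem[GLW]{GLW} J. Guo, J.-R. Li and K. Wang, \emph{Langlands branching rule for type $B$ snake modules}, arXiv preprint, 2025.

\bibitem[Her]{Her} D. Hernandez, \emph{Kirillov--Reshetikhin conjecture: the general case}, Int. Math. Res. Not. (2010), no. 1, 149--193.

\bibitem[Jim]{Jim} M. Jimbo, \emph{A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang--Baxter equation}, Lett. Math. Phys. {\bf 11} (1986), 247--252.

\bibitem[Kac]{Kac} V. Kac, \emph{Infinite Dimensional Lie Algebras}, third edition, Cambridge Univ. Press, 1990.

\bibitem[KKKO]{KKKO} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Symmetric quiver Hecke algebras and $R$-matrices of quantum affine algebras III}, Proc. London Math. Soc. {\bf 111} (2015), 420--444.

\bibitem[Kas]{Kas} M. Kashiwara, \emph{On level-zero representations of quantized affine algebras}, Duke Math. J. {\bf 112} (2002), 117--175.

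\bibitem[Lau]{Lau} M. Lau, \emph{Representations of multiloop algebras}, Pacific J. Math. {\bf 245} (2010), 167--184.

\bibitem[Lus]{Lus} G. Lusztig, \emph{Introduction to Quantum Groups}, Progress in Math. {\bf 110}, Birkh\"auser, 1993.

\bibitem[McG]{McG} K. McGerty, \emph{Langlands duality for representations and quantum groups at a root of unity}, Comm. Math. Phys. {\bf 296} (2010), 89--109.

\bibitem[Nak]{Nak} H. Nakajima, \emph{Extremal weight modules of quantum affine algebras}, Adv. Stud. Pure Math. {\bf 40} (2004), 343--369.

\end{thebibliography}

\end{document}
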